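\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\lcm}{lcm}

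\begin{document}
\title{A skew-shift morphism between Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\begin{quote}
\begin{center}{\bf R\'esum\'e}\end{center}
Supposons que deux partitions de $n$ diff\`erent par la translation, de longueur $m_0$, d'une forme gauche quelconque s'\'etendant sur $w$ diagonales. Nous construisons un morphisme d'ordre $m$ entre leurs modules de Specht sur $\Z/(m)$, o\`u $m_0/m$ est un entier born\'e en fonction de la seule forme. Cet ordre est optimal en tout nombre premier $p>w$. Il existe un morphisme non nul en caract\'eristique $p$ d\`es que la $p$-partie de $m_0$ d\'epasse $w$. Pour deux cases, nous am\'eliorons l'ordre obtenu par K\"unzer.

\begin{center}{\bf Abstract}\end{center}
Suppose that two partitions of $n$ differ by the translation, of length $m_0$, of an arbitrary skew shape spanning $w$ diagonals. We construct a morphism of order $m$ between their Specht modules over $\Z/(m)$, where $m_0/m$ is an integer bounded in terms of the shape alone. This order is optimal at each prime $p>w$. There is a nonzero morphism in characteristic $p$ as soon as the $p$-part of $m_0$ exceeds $w$. For two boxes, we improve the order obtained by K\"unzer.
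\end{quote}
\end{small}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Known results}
\label{SubKnown}

Let $\lambda\neq\mu$ be partitions of $n$, with diagrams $[\lambda]$, $[\mu]$ and Specht lattices $S^\lambda$, $S^\mu$ over $\Z\Sl_n$. A {\it morphism of order $m$} is an element of order $m$ of $\Hom_{\Z\Sl_n}(S^\lambda,S^\mu/m)$. This group is the $m$-torsion subgroup of the finite group
\[
\Ext^1(S^\lambda,S^\mu) := \Ext^1_{\Z\Sl_n}(S^\lambda,S^\mu)\;\simeq\;\Hom_{\Z\Sl_n}(S^\lambda,S^\mu\otimes\Q/\Z).
\]

Put $\xi := [\lambda]\setminus[\mu]$. We say that $\mu$ arises from $\lambda$ by a {\it skew shift} if $[\mu]\setminus[\lambda]$ is the translate of $\xi$ by $a$ steps downwards and $a'$ steps to the left, and if each of its boxes lies strictly to the left of each box of $\xi$. Equivalently, each of its boxes lies strictly below each box of $\xi$. This last condition is automatic if $\xi$ is connected. We call $m_0 := a+a'$ the {\it shift length}.

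The content of a box $x=(i,j)$ is $c(x):=j-i$. Let $x_0$ be the last box in the top row of $\xi$, which is its only box of maximal content. We write
\[
d := \#\xi,\qquad w := \max_{x\in\xi}\big(c(x_0)-c(x)+1\big),\qquad H := \prod_{x\in\xi}\big(c(x_0)-c(x)+1\big).
\]
Let $b$ be the number of rows and $b'$ the number of columns that meet $\xi$. Then $b,b'\leq w$, and $H$ has no prime divisor greater than $w$. Finally, let $\ell_r := \lcm(1,\dots,r)$.

If $\xi$ lies in a single column $k+1$ and is moved to column $g$, we speak of a {\it $d$-box shift}. In that case $b=w=d$, and we put
\[
X_j := (\lambda'_j-j)-(\lambda'_{k+1}-(k+1)),\qquad\text{so that}\quad m_0 = X_g+d.
\]

\medskip\noindent
{\bf Theorem} ({\sc Carter}, {\sc Payne} [CP 80]). For a $d$-box shift, there is a nonzero morphism in characteristic $p$ if $d<p^{v_p(m_0)}$.

\medskip\noindent
{\bf Theorem} ({\sc K\"unzer} [K 00, \S 2.3]). For a two-box shift, there is a morphism of order $m_0/\gcd(2,X_g,X_{g+1})$. There is one of order $m_0$ if, for some $j\in[g+1,k-1]$, we have $\lambda'_j=\lambda'_{j+1}$ and $\lambda'_i-\lambda'_{i+1}\leq 1$ for all $i\in[g+1,j]$.

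\medskip
K\"unzer also treats $d=1$, and arbitrary $d$ if $g=k$; see [K 00, \S\S 0.1, 4]. For integral Weyl modules, the corresponding $\Ext^1$-group is known for $d=1$ [Ku 06], for $g=k$ [AB 88] and for $g=k-1$ [BF 96].

Over fields, the theorem of Carter and Payne has been extended by {\sc Fayers} and {\sc Martin} [FM 04] and by {\sc Lyle} and {\sc Mathas} [LM 10, LM 14]. In [LM 10] there is an explicit formula for $d$-box shifts whose intermediate steps have size at least $d$. The result closest to ours is the following, which we state for symmetric groups only.

\medskip\noindent
{\bf Theorem} ({\sc Forsberg Conde} [FC 25, Theorem 1.2 and \S 4]). If $\xi$ has the shape of a partition, there is a nonzero morphism in characteristic $p$ if $w<p^{v_p(m_0)}$.

\medskip
An extension to skew shapes is conjectured in [FC 25, \S 6], for cyclotomic quiver Hecke algebras. Skew shapes had been treated by {\sc Witty} [W 20, 3.14] for bipartitions in quantum characteristic zero.

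\subsection{Results}

Let $\mu$ arise from $\lambda$ by a skew shift.

\medskip\noindent
{\bf Theorem} (\ref{ThMain}, \ref{CorBox}). There is a morphism of order $m_0/\gcd(m_0,\ell_bH)$. The factor $H$ may be omitted if $\mu'$ has a step of size at least $d$ between the two copies of $\xi$. In particular, each $d$-box shift admits a morphism of order
\[
m_0/\gcd\big(m_0,\lcm(1,\dots,d)\big).
\]

\noindent
{\bf Theorem} (\ref{ThExp}). For each prime $p>w$, the $p$-part of the exponent of $\Ext^1(S^\lambda,S^\mu)$ is exactly $p^{v_p(m_0)}$.

\medskip\noindent
{\bf Theorem} (\ref{ThCP}). The order of $\Ext^1(S^\lambda,S^\mu)$ is divisible by $m_0/\gcd(m_0,\ell_w)$. Hence there is a nonzero morphism in characteristic $p$ if $w<p^{v_p(m_0)}$.

\medskip
So for symmetric groups, the existence theorem of [FC 25] holds for all skew shapes. We make no assertion about gradings or higher levels.

\medskip\noindent
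{\bf Theorem} (\ref{ThTwo}). For a two-box shift, there is a morphism of order
\[
m_0/\gcd(2,X_g,X_{g+1},\dots,X_k).
\]

This is always a multiple of the order in [K 00], and can be twice as large (\ref{ExTwo}).

\medskip\noindent
{\bf Remark.} Our construction specializes to the two computed morphisms for which [K 00, \S 2.4] asks for a general explanation (\ref{ExK}). We also show that the number of generators of $\Ext^1(S^\lambda,S^\mu)$ is unbounded already for two-box shifts (\ref{PropRank}).

\subsection{Construction (informal description)}

\begin{footnotesize}
We pass to the Weyl lattice of highest weight $\mu'$, cut the diagram between the two copies of $\xi$, and work in the parabolic Verma lattice attached to this cut. Each copy of $\xi$ yields a module over the degenerate affine Hecke algebra, as in [AS 98]. The two modules differ by a shift of eigenvalues by $m_0$. An isomorphism between them gives a vector $v$ that is killed by all simple raising operators except the one across the cut, which acts on $v$ as $m_0$ times a partial derivative. This explains why the shift length appears in the modulus.

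Several ideas are borrowed. Reducing a vector that is singular in characteristic zero goes back to [CL 74, CP 80]. Concentrating the failure of the relations at one place and dividing by a factor of redundancy is the plan of [K 00]. Jucys--Murphy operators are used for such morphisms in [EM 10, LM 10], and the passage from roots of unity of $p$-power order to characteristic $p$ is used in [FC 25, \S 4]. After a twist, $v$ defines a morphism of generalized Verma modules in characteristic zero. Such morphisms are classical, cf.\ [BC 86]; our concern is the integral behaviour of $v$.
\par\end{footnotesize}

\subsection{Leitfaden}

Section \ref{SecWeyl} prepares Section \ref{SecSkew}. Sections \ref{SecRoots} and \ref{SecTwo} rest on both, and are independent of each other.

\section{Weyl lattices}
\label{SecWeyl}

\subsection{Singular vectors}

Fix $N\geq n$, and let $V=\Z^N$ have basis $e_1,\dots,e_N$. Let $U$ be the Kostant $\Z$-form of the enveloping algebra of $\gl_N$. We write $E_{ij}$ for the matrix units, $E_i := E_{i,i+1}$, $F_i := E_{i+1,i}$ and $E_i^{(r)} := E_i^r/r!$. For a dominant weight $\beta$, let $\Delta(\beta)=Uv_\beta$ be the Weyl lattice. A weight vector is {\it singular} if it is killed by all $E_i^{(r)}$, $r\geq 1$. An element of a lattice $L$ is {\it indivisible} if it lies in no $pL$, $p$ prime. We abbreviate $L_\Q := \Q\otimes L$.

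For $A=\Z/m$ or $A=\Q/\Z$, let $\Sing(A)$ be the group of singular vectors of weight $\lambda'$ in $\Delta(\mu')\otimes A$.

\begin{Lemma}
\label{LemSchur}
The group $\Sing(A)$ embeds into $\Hom_{\Z\Sl_n}(S^\lambda,S^\mu\otimes A)$. In particular, an indivisible vector of weight $\lambda'$ in $\Delta(\mu')$ that is singular modulo $m$ yields a morphism of order $m$.
\end{Lemma}

\begin{proof}
By the presentation of Weyl lattices [ABW 82, II.3.16], evaluation at $v_{\lambda'}$ identifies $\Hom_U(\Delta(\lambda'),\Delta(\mu')\otimes A)$ with $\Sing(A)$. The lattice $\Delta(\mu')$ is a pure sublattice of $\bigotimes_i\Lambda^{\mu_i}V\subseteq V^{\otimes n}$, and its weight space of weight $(1^n)$ is $S^\mu$ twisted by the sign. The same holds for $\lambda$. So restriction to this weight space gives the required map.

The image of a nonzero morphism contains a nonzero submodule $L$ that is killed by a prime $p$. Then $L$ embeds into $\Delta(\mu')/p\subseteq V^{\otimes n}/p$. The latter module is generated by its $(1^n)$-weight space and carries a nondegenerate contravariant form for which distinct weight spaces are orthogonal. If $L$ had no vector of weight $(1^n)$, it would be orthogonal to the whole module. Hence the restriction of our morphism is nonzero.
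\end{proof}

\subsection{The action across a cut}
\label{SubCut}

In this subsection, $\beta$ is any dominant weight and $h\in[1,N-1]$. Let $I:=[1,h]$, $J:=[h+1,N]$, $V=V_I\oplus V_J$ and $\lv:=\gl_I\oplus\gl_J$. Let $W=W_I\otimes W_J$ be the Weyl lattice of $\lv$ of highest weight $\beta=(\beta_I,\beta_J)$. Let the $E_{ij}$, $i\in I$, $j\in J$, act on $W_\Q$ by zero, and induce to $\gl_N$. The elements $x_{ji}:=E_{ji}$ commute, so that the induced module is
\[
P_\Q=\Q[x_{ji}\mid j\in J,\ i\in I]\otimes W.
\]
Its lattice $P:=Uv_\beta$ is the tensor product of the divided power algebra on the $x_{ji}$ with $W$. It is stable under $\partial_{ji}:=\partial/\partial x_{ji}$. Let $K$ be the kernel of the epimorphism $P\to\Delta(\beta)$, $u\mapsto\bar u$. The parts of degree $d$ in the $x_{ji}$ are denoted by $P_d$ and $K_d$.

\begin{Lemma}
\label{LemAct}
For $i\in I$ and $j\in J$, the element $E_{ij}$ acts on $P_\Q$ as
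\[
\sum_{k\in I}\partial_{jk}\otimes E_{ik}\;-\;\sum_{l\in J}\partial_{li}\otimes E_{lj}\;-\sum_{k\in I,\,l\in J}x_{lk}\,\partial_{jk}\partial_{li}\otimes 1 .
\]
In particular, $[E_{ij},\partial_{ji}]=\partial_{ji}^2$. If an integer $z$ is added to $\beta_1,\dots,\beta_h$, the operator changes by the summand $z\,\partial_{ji}$.
\end{Lemma}

\begin{proof}
Move $E_{ij}$ to the right through a monomial. For $k,k'\in I$ and $l,l'\in J$ we have
\[
[E_{ij},E_{lk}]=\delta_{jl}E_{ik}-\delta_{ik}E_{lj},\qquad
[[E_{ij},E_{lk}],E_{l'k'}]=-\delta_{jl}\delta_{ik'}x_{l'k}-\delta_{ik}\delta_{jl'}x_{lk'},
\]
and the triple commutators vanish. The single commutators give the first two sums. The double commutators, one for each unordered pair of factors, give the third.
\end{proof}

\begin{Lemma}
\label{LemKer}
The highest weight $\tau$ of a $\gl_I$-constituent of $P_\Q$ satisfies $\tau_i\leq\beta_i$ for $i\in I$. For a constituent of $K_\Q$, moreover, $\tau_h<\beta_{h+1}$. If $d\leq\beta_h-\beta_{h+1}$, then $K_d=0$.
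\end{Lemma}

\begin{proof}
The $x_{ji}$ span $V_J\otimes V_I^*$, and tensoring with $V_I^*$ lowers one entry of a highest weight. The module $K_\Q$ is generated by the singular vector $F_h^{\beta_h-\beta_{h+1}+1}v_\beta$. This vector has degree $\beta_h-\beta_{h+1}+1$, and the $h$-th entry of its weight is $\beta_{h+1}-1$.
\end{proof}

Fix $d\geq 1$ and let
\[
T_I:=(V_I^*)^{\otimes d}\otimes W_I,\qquad T_J:=V_J^{\otimes d}\otimes W_J,\qquad T:=T_I\otimes T_J .
\]
We attach to $u\in P_{d,\Q}$ the tensor in $T_\Q$ with components
\[
u_{\mathbf j,\mathbf i}:=\partial_{j_1i_1}\cdots\partial_{j_di_d}u\in W_\Q\qquad(\mathbf j\in J^d,\ \mathbf i\in I^d).
\]
This identifies $P_d$, $\lv$-linearly, with the lattice of invariants of the diagonal action of $\Sl_d$ on $T$.

An upper index $[t]$ or $[W]$ indicates the tensor factor acted upon, and $(t,t')$ is the flip of two factors. For $t\in[1,d]$, we define operators on the lattices $T_I$ and $T_J$, respectively, by
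\[
y_t:=-\sum_{i,k\in I}E_{ki}^{[t]}E_{ik}^{[W]}-\sum_{t'>t}(t,t')-h,\qquad
y'_t:=\sum_{j,l\in J}E_{jl}^{[t]}E_{lj}^{[W]}+\sum_{t'<t}(t',t)-h .
\]
Let $Y_I(\tau)\subseteq T_{I,\Q}$ and $Y_J(\sigma)\subseteq T_{J,\Q}$ be the spaces of vectors of weight $\tau$, resp.\ $\sigma$, that are singular for $\gl_I$, resp.\ $\gl_J$. We write $\beta_I/\tau:=\{(i,j)\mid i\in I,\ \tau_i<j\leq\beta_i\}$, and similarly $\sigma/\beta_J$, whose rows keep their numbers in $J$.

The degenerate affine Hecke algebra $\mathcal H_d$ is generated by $\Q\Sl_d$ and commuting elements $y_1,\dots,y_d$. Writing $s_t=(t,t+1)$, the relations are $s_ty_ts_t=y_{t+1}-s_t$ and $s_ty_{t'}=y_{t'}s_t$ for $t'\neq t,t+1$.

\begin{Lemma}
\label{LemHecke}
\begin{itemize}
\item[\rm(i)] For $u\in P_{d,\Q}$, we have $\big((y_1-y'_1)u\big)_{\mathbf j,\mathbf i}=\partial_{j_2i_2}\cdots\partial_{j_di_d}E_{i_1j_1}u$.
\item[\rm(ii)] If $Y_I(\tau)\neq 0$, it has a basis indexed by the standard tableaux of shape $\beta_I/\tau$, on which $y_t$ acts by the content of the box containing $t$. The same holds for $Y_J(\sigma)$, $\sigma/\beta_J$ and $y'_t$.
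\item[\rm(iii)] The spaces $Y_I(\tau)$ and $Y_J(\sigma)$ are $\mathcal H_d$-modules. Each carries a positive definite form for which the $s_t$ and the $y_t$, resp.\ $y'_t$, are self-adjoint.
\end{itemize}
\end{Lemma}

\begin{proof}
Ad (i). The first two sums in (\ref{LemAct}) give the two sums involving $[W]$. In the third sum, one of the $\partial_{j_ti_t}$, $t\geq 2$, has to act on $x_{lk}$. The resulting term is the component of $u$ with $i_1$ and $i_t$ interchanged.

Ad (ii). Let $\Omega=\sum E_{kl}\otimes E_{lk}$, formed for $\gl_J$, resp.\ $\gl_I$. Then $y'_t+h$ is $\Omega$, acting on the $t$-th factor and the product of $W_J$ with the factors $1,\dots,t-1$. Likewise, $y_t+h$ is $-\Omega$, acting on the $t$-th factor and the product of $W_I$ with the factors $t+1,\dots,d$. Now $2\Omega$ is the Casimir operator of the tensor product minus those of its two factors. Hence $\Omega$ acts by $c(x)+h$ on the constituent obtained by adding a box $x$ via $V_J$, and $-\Omega$ acts by $c(x)+h$ on the constituent obtained by removing a box $x$ via $V_I^*$. Decomposing one factor at a time yields the bases.

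Ad (iii). The operators commute with $\gl_I$, resp.\ $\gl_J$. The $y_t$ commute with each other by (ii), and so do the $y'_t$. The remaining relations are read off from the definitions. The forms are the restrictions of the tensor products of the contravariant forms.
\end{proof}

\section{A skew-shift morphism}
\label{SecSkew}

\subsection{Morphism, unreduced version}

From now on, $\mu$ arises from $\lambda$ by a skew shift. We put $\alpha:=\lambda'$ and $\beta:=\mu'$. A {\it cut} is an integer $h$ such that $[\mu]\setminus[\lambda]$ lies in the columns $\leq h$ and $\xi$ lies in the columns $>h$. We choose a cut and use the notation of Section \ref{SubCut}. The shape $\beta_I/\alpha_I$ is a translate of $\alpha_J/\beta_J$, with all contents increased by $m_0$. It has $d$ boxes and meets $b$ columns.

\begin{Proposition}
\label{PropVec}
There is an indivisible vector $v\in P_d$ of weight $\alpha$ such that $E_iv=0$ for $i\neq h$, and such that
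\[
E_{ij}\,v=m_0\,\partial_{ji}\,v\qquad\text{for } i\in I,\ j\in J.
\]
\end{Proposition}

\begin{proof}
Let $Y:=Y_I(\alpha_I)$. Let $Y':=Y_J(\alpha_J)$, regarded as an $\mathcal H_d$-module via the $s_t$ and the $y'_t+m_0$. By (\ref{LemHecke}), these modules are nonzero and semisimple, and they have the same formal character, i.e.\ the same tuples of eigenvalues of the polynomial generators. Over $\C$, the formal characters of the simple $\mathcal H_d$-modules are linearly independent [Kl 05, 5.3.1]. So the two modules are isomorphic over $\C$, hence over $\Q$. Let $\phi:Y'\to Y$ be an isomorphism. Choose dual bases $(u_r)$ and $(u^r)$ of $Y'$ with respect to its form, and put
\[
v:=\sum_r\phi(u_r)\otimes u^r\;\in\;Y\otimes Y'\;\subseteq\;T_\Q .
\]
Since the $s_t$ are orthogonal and commute with $\phi$, the vector $v$ is invariant under the diagonal action of $\Sl_d$. So it lies in $P_{d,\Q}$, and we rescale it to be indivisible in $P_d$. It has weight $\alpha$ and is singular for $\lv$. Since $y'_1$ is self-adjoint,
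\[
\sum_r y_1\phi(u_r)\otimes u^r=\sum_r\phi\big((y'_1+m_0)u_r\big)\otimes u^r=\sum_r\phi(u_r)\otimes(y'_1+m_0)u^r .
\]
Thus $(y_1-y'_1)v=m_0v$. By (\ref{LemHecke} i), the elements $E_{ij}v$ and $m_0\partial_{ji}v$ have the same derivatives of order $d-1$. Both are homogeneous of degree $d-1$, so they are equal.
\end{proof}

\begin{Lemma}
\label{LemBranch}
Let $u\in P_\Q$ be of weight $\alpha$ and killed by $E_1,\dots,E_{h-1}$. Then $E_h^ru=0$ for $r>b$.
\end{Lemma}

\begin{proof}
The vector $E_h^ru$ has $\gl_I$-weight $(\alpha_1,\dots,\alpha_{h-1},\alpha_h+r)$ and is killed by $E_1,\dots,E_{h-2}$. Suppose that it has a nonzero projection to a $\gl_I$-constituent of highest weight $\tau$. The branching rule from $\gl_h$ to $\gl_{h-1}$ gives $\tau_i\leq\alpha_{i-1}$, where $\alpha_0:=\infty$. Together with (\ref{LemKer}), we obtain
\[
r=\sum_{i\in I}(\tau_i-\alpha_i)\leq\sum_{i\in I}\big(\min(\beta_i,\alpha_{i-1})-\alpha_i\big).
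\]
The right hand side counts the top boxes of the columns of $\beta_I/\alpha_I$, so it equals $b$.
\end{proof}

We abbreviate $D:=\partial_{h+1,h}$ and $M:=m_0/\gcd(m_0,\ell_b)$.

\begin{Proposition}
\label{PropDiv}
For $r\geq 1$, we have
\[
E_h^{(r)}v=\binom{m_0+r-1}{r}D^rv .
\]
The vector $v$ is singular modulo $MP$.
\end{Proposition}

\begin{proof}
From $[E_h,D]=D^2$ and $E_hv=m_0Dv$ we get $E_hD^rv=(m_0+r)D^{r+1}v$, whence the formula. The element $D^rv$ lies in $P$. Since $r\binom{m_0+r-1}{r}=m_0\binom{m_0+r-1}{r-1}$, its coefficient is divisible by $m_0/\gcd(m_0,r)$, hence by $M$ if $r\leq b$. For $r>b$, we have $E_h^{(r)}v=0$ by (\ref{LemBranch}).
\end{proof}

\subsection{Morphism, reduced version}

The image $\bar v\in\Delta(\beta)$ need not be indivisible.

\begin{Lemma}
\label{LemRed}
\begin{itemize}
\item[\rm(i)] If $\beta_h-\beta_{h+1}\geq d$, then $\bar v$ is indivisible.
\item[\rm(ii)] Let $h$ be the smallest cut, and let $c_0:=\alpha_h-h$. The contents of $\beta_I/\alpha_I$ lie in $[c_0+1,c_0+w]$. For each $\gl_I$-constituent of $K_\Q$, of highest weight $\tau$, the shape $\beta_I/\tau$ has a box of content $c_0$.
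\item[\rm(iii)] For the smallest cut, $\bar v$ is an indivisible vector multiplied by a divisor $R$ of $H$.
\end{itemize}
\end{Lemma}

\begin{proof}
Ad (i). We have $K_d=0$ by (\ref{LemKer}).

Ad (ii). Row $h$ is the bottom row of $\beta_I/\alpha_I$, so the minimal content of this shape is that of $(h,\alpha_h+1)$. By (\ref{LemKer}), we have $\tau_h<\beta_{h+1}\leq\alpha_{h+1}\leq\alpha_h\leq\beta_h$. So $(h,\alpha_h)$ lies in $\beta_I/\tau$.

Ad (iii). Consider the operator $\Theta:=\prod_{t\in[1,d]}(y_t-c_0)$ on the lattice $T$. By (\ref{LemHecke} ii), it acts on the $\gl_I$-isotypic component of highest weight $\tau$ by the scalar $\prod_{x\in\beta_I/\tau}(c(x)-c_0)$. By (ii), we get $\Theta K_d=0$ and $\Theta v=Hv$. In particular, $\bar v\neq 0$. If $\bar v=R\bar u$ with $u\in P_d$, then $v-Ru\in K_d$, whence $Hv=R\,\Theta u\in RT$. Since $P_d$ is pure in $T$, the vector $v$ is indivisible in $T$. So $R$ divides $H$.
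\end{proof}

\begin{Theorem}
\label{ThMain}
Let $\mu$ arise from $\lambda$ by a skew shift. In each of the following cases, $\Hom_{\Z\Sl_n}(S^\lambda,S^\mu/m)$ contains an element of order $m$.
\begin{itemize}
\item[\rm(i)] $m=m_0/\gcd(m_0,\ell_bH)$.
\item[\rm(ii)] $m=m_0/\gcd(m_0,\ell_b)$, provided $\mu'_h-\mu'_{h+1}\geq d$ for some cut $h$.
\item[\rm(iii)] $m=m_0/\gcd(m_0,\ell_{b'})$, provided $\lambda_h-\lambda_{h+1}\geq d$ for some $h$ such that $\xi$ lies in the rows $\leq h$ and $[\mu]\setminus[\lambda]$ lies in the rows $>h$.
\end{itemize}
\end{Theorem}

\begin{proof}
Assertion (ii) follows from (\ref{PropDiv}), (\ref{LemRed} i) and (\ref{LemSchur}).

For (i), take the smallest cut. The vector $\bar v/R$ is indivisible. For $r\geq 1$, the element $E_i^{(r)}(\bar v/R)$ lies both in $\Delta(\beta)$ and in $(M/R)\Delta(\beta)$. So it is divisible by $M/\gcd(M,R)$, and therefore by $M/\gcd(M,H)=m_0/\gcd(m_0,\ell_bH)$. Now apply (\ref{LemSchur}).

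For (iii), note that $\lambda'$ arises from $\mu'$ by a skew shift of the transposed shape, of the same length. We apply (ii) to this shift and use the transposition isomorphism $\Hom_{\Z\Sl_n}(S^{\mu'},S^{\lambda'}/m)\simeq\Hom_{\Z\Sl_n}(S^\lambda,S^\mu/m)$ of [K 00, \S 3.1].
\end{proof}

\begin{Corollary}
\label{CorBox}
Each $d$-box shift admits a morphism of order $m_0/\gcd(m_0,\ell_d)$. If $d$ of the columns $g,\dots,k+1$ of $\lambda$ have the same length, it admits a morphism of order $m_0$.
\end{Corollary}

\begin{proof}
The cut $h=g$ satisfies $\mu'_g-\mu'_{g+1}\geq d$, so (\ref{ThMain} ii) applies. If $d$ of these columns have length $h$, then $\lambda_h-\lambda_{h+1}\geq d$ and $\lambda'_{k+1}\leq h\leq\lambda'_g$. So (\ref{ThMain} iii) applies with $b'=1$.
\end{proof}

\subsection{An upper bound}

\begin{Lemma}
\label{LemAnn}
Let $f(z):=\prod_{x\in\xi}(z+c(x))$. The coefficients of $f(z)-f(z-m_0)$ annihilate $\Ext^1(S^\lambda,S^\mu)$.
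\end{Lemma}

\begin{proof}
A symmetric polynomial in the Jucys--Murphy elements is central in $\Z\Sl_n$ and acts on a Specht lattice by its value at the contents. The two resulting actions on $\Ext^1$ coincide. So $\Ext^1$ is annihilated by the coefficients of $\prod_{x\in[\lambda]}(z+c(x))-\prod_{x\in[\mu]}(z+c(x))$. This is $f(z)-f(z-m_0)$ times a monic polynomial, and the Gauss lemma applies.
\end{proof}

\begin{Theorem}
\label{ThExp}
For each prime $p>w$, the $p$-part of the exponent of $\Ext^1(S^\lambda,S^\mu)$ is $p^{v_p(m_0)}$.
\end{Theorem}

\begin{proof}
Since $p$ does not divide $\ell_bH$, the lower bound follows from (\ref{ThMain} i).

Suppose $p\mid m_0$. Evaluating at $z=-c(x_0)$ in (\ref{LemAnn}), we see that $\Ext^1$ is annihilated by
\[
m_0\prod_{x\in\xi\setminus\{x_0\}}\big(m_0+c(x_0)-c(x)\big).
\]
As $0<c(x_0)-c(x)<p$, this integer has valuation $v_p(m_0)$.

Suppose $p\nmid m_0$. The set of roots of $f$ in $\F_p$ is nonempty and has at most $w<p$ elements. So it is not stable under translation by $m_0$, and some coefficient of $f(z)-f(z-m_0)$ is prime to $p$.
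\end{proof}

\subsection{Examples}

\begin{Example}
Let $t\geq 5$, $\lambda=(t+1,t,1)$ and $\mu=(t-1,t-2,3,2)$. The shifted shape is $(3,2)/(1)$, and $m_0=t$, $d=w=4$, $b'=3$. By (\ref{ThMain} iii) with $h=2$, there is a morphism of order $t/\gcd(t,6)$.
\end{Example}

\begin{Example}
\label{ExK}
For $(\lambda,\mu)=((4,4),(2^4))$ and for $(\lambda,\mu)=((4,3),(2^3,1))$, a computation in [K 00, \S 2.4] shows that $\Ext^1(S^\lambda,S^\mu)\simeq\Z/4$. Both are skew shifts with $m_0=4$, $b=2$, cut $h=2$ and $\beta_2-\beta_3=d$. In both cases, the $\lv$-singular vectors of weight $\alpha$ in $P_\Q$ form a line, by the Cauchy formula. Writing $\det:=x_{31}x_{42}-x_{32}x_{41}$, we have, up to sign,
\[
v=\tfrac12\det{}^2\qquad\text{and}\qquad v=\det\cdot\,(x_{31}\otimes e_1+x_{32}\otimes e_2),
\]
respectively. Then $D^2v=x_{41}^2$, resp.\ $D^2v=-2x_{41}\otimes e_2$, and these lie in $2P$. By (\ref{PropDiv}), we get $E_2v=4Dv\in 4P$ and $E_2^{(2)}v=10D^2v\in 4P$. So $\bar v$ yields a morphism of order $4$. Being a generator, it agrees up to sign with the one listed in [K 00].
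\end{Example}

\section{Roots of unity}
\label{SecRoots}

\begin{footnotesize}
At a prime $p\leq w$, the factor $H$ may render (\ref{ThMain} i) void. At a root of unity of order $e>w$, the argument of (\ref{LemRed}) shows that nothing is lost. We therefore deform.
\par\end{footnotesize}

\medskip
In this section, $h$ is the smallest cut. Let $\cA:=\Z[q,q^{-1}]$. We now write $E_i$, $F_i$ also for the generators of the quantized enveloping algebra of $\gl_N$. Divided powers are formed with the quantum integers $[r]=(q^r-q^{-r})/(q-q^{-1})$. Let $\mathbf f$ be the $\cA$-algebra generated by the $F_i^{(r)}$. We use three known facts.

\begin{itemize}
\item[(a)] Each left ideal $\sum_{r>s}\mathbf fF_i^{(r)}$ is spanned over $\cA$ by a subset of the canonical basis of $\mathbf f$ [Lu 93, 14.3.2].
\item[(b)] There is an isomorphism of topological $\C[[\hbar]]$-algebras from $U_\hbar(\mathfrak{sl}_N)$ to $U(\mathfrak{sl}_N)[[\hbar]]$ that is the identity modulo $\hbar$ and on the Cartan subalgebra [Dr 90, \S 4].
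\item[(c)] Let $\zeta\in\C$ be such that $\zeta^2$ has order $e\geq 2$, and consider Lusztig's form of quantum $\gl_h$ at $q=\zeta$. Let $\tau$, $\tau'$ be partitions such that the simple module of highest weight $\tau'$ is a composition factor of the Weyl module of highest weight $\tau$. Then $\tau$ and $\tau'$ have the same multiset of contents modulo $e$ [M 99, 5.37].
\end{itemize}

Let
\[
\cP:=\mathbf f\Big/\sum_{i\neq h}\;\sum_{r>\beta_i-\beta_{i+1}}\mathbf fF_i^{(r)},\qquad
\cD:=\mathbf f\Big/\sum_{i}\;\sum_{r>\beta_i-\beta_{i+1}}\mathbf fF_i^{(r)} .
\]
By (a), we have an exact sequence $0\to\cK\to\cP\to\cD\to 0$ of free $\cA$-modules. At $q=1$, it specializes to $0\to K\to P\to\Delta(\beta)\to 0$. The module $\cD$ is the quantum Weyl lattice of highest weight $\beta$. An index $\zeta$ denotes specialization at $q=\zeta$, with coefficients in $\Q(\zeta)$.

For $z\in\Z$, identify $\mathbf f$ with the Verma lattice of highest weight $\beta+(z^h,0^{N-h})$. Then $\cP$ is a quotient module, which we call $\cP(z)$. The map $\cP(0)\to\cD$ is a module morphism. The action of $E_i$ is computed from the fact that it commutes with $F_j^{(r)}$ for $j\neq i$, and from
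\[
E_iF_i^{(r)}u=F_i^{(r)}E_iu+[\gamma_i-\gamma_{i+1}-r+1]\,F_i^{(r-1)}u
\]
for $u$ of weight $\gamma$. This shows the following.

\begin{itemize}
\item[($*$)] For $i\neq h$, the action of $E_i$ on $\cP(z)$ is independent of $z$. If $\zeta^z=\pm1$ and $\zeta^2\neq 1$, the actions of $E_h$ on $\cP(z)_\zeta$ and $\cP(0)_\zeta$ differ by the factor $\zeta^z$.
\end{itemize}

\begin{Proposition}
\label{PropRoot}
Let $\zeta\in\C$ be such that the order $e$ of $\zeta^2$ divides $m_0$ and exceeds $w$. Then $\cD_\zeta$ contains a nonzero singular vector of weight $\alpha$.
\end{Proposition}

\begin{proof}
{\it We deform $v$.} Let $L$ be the module $\C\otimes P$ with $-m_0$ added to $\beta_1,\dots,\beta_h$. By (\ref{LemAct}) and (\ref{PropVec}), the vector $v$ is singular in $L$. Via (b), the direct sum $L'$ of the $L_\gamma[[\hbar]]$, over the weights $\gamma$, is a module over the quantized enveloping algebra. By Nakayama's lemma, applied to each weight space, $L'$ is generated by its highest weight vector. For $i\neq h$, this vector is killed by $F_i^{\beta_i-\beta_{i+1}+1}$, because the resulting weight does not occur in $L$. So over $\C((\hbar))$, the module $L'$ is a quotient of $\cP(-m_0)$. The weight spaces have the same dimensions, so the two are isomorphic.

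The submodule of $L$ generated by $v$ gives a submodule of $L'$ in the same way, and the weight of $v$ is its highest weight. Hence the quantum $E_i$ kill $v$ as well. These are linear equations over $\Q(q)$. So there is a nonzero $\mathbf v\in\Q(q)\otimes\cP$, of weight $\alpha$ in $\cP(0)$, that is killed by all $E_i$ in $\cP(-m_0)$. We rescale it so that $\mathbf v\in\cP$ and $\mathbf v_\zeta\neq 0$.

{\it We claim that $\mathbf v_\zeta$ is singular in $\cP(0)_\zeta$.} By ($*$), we have $E_i^{(r)}\mathbf v=0$ in $\cP(0)$ for $i\neq h$ and $r\geq 1$, and we have $E_h\mathbf v_\zeta=0$. For $1\leq r\leq b$, the scalar $[r]!$ does not vanish at $\zeta$, since $b\leq w<e$. So $E_h^{(r)}\mathbf v_\zeta=0$. For $r>b$, we have $E_h^{(r)}\mathbf v=0$ by the proof of (\ref{LemBranch}), since complete reducibility and the branching rule hold over $\Q(q)$ as well.

{\it We claim that $\mathbf v_\zeta\notin\cK_\zeta$.} Otherwise, the simple module over quantum $\gl_I$ of highest weight $\alpha_I$ is a composition factor of the part of degree $d$ of $\cK_\zeta$. This part has the same character as $K_d$. So that simple module is a composition factor of the quantum Weyl module of highest weight $\tau$, for some highest weight $\tau$ of $K_{d,\Q}$. After twisting by a power of the determinant, (c) shows that $\beta_I/\tau$ and $\beta_I/\alpha_I$ have the same contents modulo $e$. Since $e>w$, this contradicts (\ref{LemRed} ii).
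\end{proof}

\begin{Theorem}
\label{ThCP}
Let $\mu$ arise from $\lambda$ by a skew shift. The order of $\Ext^1(S^\lambda,S^\mu)$ is divisible by $m_0/\gcd(m_0,\ell_w)$. In particular,
\[
\Hom_{\F_p\Sl_n}(S^\lambda/p,S^\mu/p)\neq 0\qquad\text{if}\quad w<p^{v_p(m_0)} .
\]
\end{Theorem}

\begin{proof}
Let $B(q)$ be a matrix over $\cA$ of the map from the weight space $\cD_\alpha$ to a direct sum of weight spaces of $\cD$ given by all $E_i^{(r)}$, $r\geq 1$. The map $B(1)$ is injective, since $\Delta(\beta)_\Q$ is simple and $\alpha\neq\beta$. By the elementary divisor theorem, the order of $\Sing(\Q/\Z)$ is the greatest common divisor of the maximal minors of $B(1)$.

Let $e>w$ be a power of a prime $p$ that divides $m_0$. Let $\zeta$ be a root of unity of order $e$ if $p$ is odd, and of order $2e$ if $p=2$. Then $\zeta^2$ has order $e$, and the minimal polynomial of $\zeta$ takes the value $p$ at $q=1$. By (\ref{PropRoot}), this polynomial divides each maximal minor of $B(q)$.

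For different $e$, these polynomials are distinct, monic and irreducible. So their product divides each maximal minor in $\cA$. For a given $p$, there are $\max(0,v_p(m_0)-v_p(\ell_w))$ such values of $e$. So at $q=1$, the product takes the value $m_0/\gcd(m_0,\ell_w)$. Finally, $\Sing(\Q/\Z)$ embeds into $\Ext^1(S^\lambda,S^\mu)$ by (\ref{LemSchur}).
\end{proof}

\begin{Question}
Does $\Ext^1(S^\lambda,S^\mu)$ always contain an {\it element} of order $m_0/\gcd(m_0,\ell_w)$? Theorem \ref{ThMain} shows this at the primes $p>w$, and at all primes in the cases (ii) and (iii). The remaining cases are left open here.
\end{Question}

\section{One column, two boxes}
\label{SecTwo}

We return to the situation of [K 00]. Two boxes are shifted from column $k+1$ to column $g$, so that $\beta_g=\alpha_g+2$, $\beta_{k+1}=\alpha_{k+1}-2$ and $m_0=X_g+2$.

\subsection{The modulus}

\begin{Theorem}
\label{ThTwo}
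For a two-box shift, there is a morphism of order
\[
m:=m_0/\gcd(2,X_g,X_{g+1},\dots,X_k).
\]
The exponent of $\Ext^1(S^\lambda,S^\mu)$ is $m$ or $2m$. It is $m$ if $m_0$ is even and one of $X_{g+1},\dots,X_k$ is odd.
\end{Theorem}

\begin{proof}
Up to a translation of $z$, the polynomial in (\ref{LemAnn}) is $2m_0z+m_0(m_0+1)$. So the exponent divides $m_0\gcd(2,m_0+1)$, and the last two assertions follow from the first.

By (\ref{CorBox}), we may assume that $m_0$ is even, that $X_j$ is odd for some $j\in[g+1,k]$, and that $\alpha_g>\dots>\alpha_{k+1}$. We have to find a morphism of order $m_0$. Take $j$ minimal and use the cut $h:=j-1$. Since $X_h-X_j=\alpha_h-\alpha_j+1$ is odd, we have $\beta_h-\beta_j\geq\alpha_h-\alpha_j\geq 2$. So $\bar v$ is indivisible by (\ref{LemRed} i). By (\ref{PropDiv}),
\[
E_hv=m_0Dv,\qquad E_h^{(2)}v=\tfrac12m_0(m_0+1)D^2v,\qquad E_h^{(r)}v=0\quad\text{for } r>2 .
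\]
It remains to show that $D^2v\in 2W$.

The spaces $Y_I(\alpha_I)$ and $Y_J(\alpha_J)$ are one-dimensional, so $v=v'\otimes u$ with $v'\in T_I$ and $u\in T_J$. On $Y_J(\alpha_J)$ we have $y'_2=y'_1+1$, whence $s_1=1$. Thus
\[
u=\sum_{l,l'\in J}e_l\otimes e_{l'}\otimes u_{ll'},\qquad u_{ll'}=u_{l'l}\in W_J .
\]
The element $D^2v$ is the tensor product of a component of $v'$ with $u_{jj}$. So it suffices to show that $u_{jj}\in 2W_J$. Since $u$ is singular for $\gl_J$, the coefficient of $e_j\otimes e_j$ gives
\[
E_lu_{jj}=0\quad\text{and}\quad E_{jl}u_{jj}=-2u_{jl}\qquad\text{for } l>j .
\]

Now apply Section \ref{SubCut} to $\gl_J$, the weight $\beta_J$ and the decomposition $J=\{j\}\cup[j+1,N]$. We get a lattice $P'$ and an epimorphism $P'\to W_J$. The weight of $u_{jj}$ arises from $\beta_J$ by moving two boxes from row $j$ to row $k+1$. By complete reducibility, $u_{jj}$ lifts to a vector $\tilde u\in P'_{2,\Q}$ of that weight that is killed by the $E_l$, $l>j$. By (\ref{LemHecke} ii), the operator $y_1-y'_1$ belonging to $P'$ acts on $\tilde u$ by
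\[
(\beta_j-1-j)-\big(\beta_{k+1}+1-(k+1)\big)=X_j .
\]
By (\ref{LemHecke} i), we obtain $E_{jl}\tilde u=X_j\,\partial_{lj}\tilde u$ for $l>j$.

Since $\beta_j-\beta_{j+1}\geq 1$, the map $P'\to W_J$ is bijective in degree $1$, by (\ref{LemKer}). It sends $E_{jl}\tilde u$ to $-2u_{jl}$. Hence all first derivatives of $X_j\tilde u$ lie in $2P'$. Since $P'$ is a lattice of divided powers and $\tilde u$ is homogeneous of degree $2$, this implies $X_j\tilde u\in 2P'$. So $X_ju_{jj}\in 2W_J$, and $X_j$ is odd.
\end{proof}

If $\lambda'_j=\lambda'_{j+1}$, then $X_j$ or $X_{j+1}$ is odd. So (\ref{ThTwo}) contains both assertions quoted from [K 00] in Section \ref{SubKnown}.

\begin{Example}
\label{ExTwo}
Let $\lambda=(4,4,2,2,1)$ and $\mu=(3,3,2,2,1,1,1)$. Then $g=1$, $k=3$, $(X_1,X_2,X_3)=(6,4,1)$ and $m_0=8$. The morphism of [K 00] has order $4$. Ours has order $8$, which is the exponent of $\Ext^1(S^\lambda,S^\mu)$.
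\end{Example}

\subsection{The number of generators}

In [K 00, \S 2.3], K\"unzer asks for the structure of $\Ext^1(S^\lambda,S^\mu)$ as an abelian group. We do not determine it, but we show that it can be far from cyclic. The first examples of $\Hom$-spaces of large dimension between Weyl modules are due to {\sc Dodge} [Do 11] and {\sc Lyle} [Ly 11].

\begin{Proposition}
\label{PropRank}
Let $s\geq 1$, let $\mu'=(4s,4s-2,\dots,2)$, and let $\mu$ arise from $\lambda$ by a two-box shift from column $2s+1$ to column $1$. Then
\[
\dim\Hom_{\F_2\Sl_n}(S^\lambda/2,S^\mu/2)\;\geq\;\dim\Sing(\Z/2)\;\geq\;2^{s-1}.
\]
\end{Proposition}

\begin{proof}
Let $U^-\subseteq U$ be generated by the $F_i^{(r)}$. The weight $\beta-\alpha$ is twice the sum of the first $2s$ simple roots, and $\beta_i-\beta_{i+1}=2$ for $i\leq 2s$. So in weight $\alpha$, the lattice $\Delta(\beta)$ coincides with the Verma lattice, which is free over $U^-$. For $t\in[1,s]$, let
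\[
\theta_t:=F_{2t-1}F_{2t}\,[F_{2t},F_{2t-1}] .
\]

{\it We claim that $\theta_t$ preserves the property of being singular modulo $2$ with a weight whose entries are all even.} We may take $t=1$ and apply $\theta_1$ to the generator $u$ of a Verma lattice of such a weight $\gamma$. Write $A:=F_1$, $B:=F_2$, $C:=[B,A]$ and $n_i:=\gamma_i-\gamma_{i+1}$. The squares of $A$, $B$, $C$ lie in $2U^-$, and so $\theta_1=ABC\equiv BAC$ modulo $2$. The claim follows from
\[
\begin{array}{ll}
E_1ABCu=n_1BCu-AB^2u,\qquad & E_1^{(2)}ABCu=-(n_1+1)B^2u,\\[1mm]
E_2BACu=n_2ACu+BA^2u, & E_2^{(2)}BACu=(n_2+1)A^2u,
\end{array}
\]
since the remaining $E_i^{(r)}$ kill $\theta_1u$ for reasons of weight.

For $\eps\in\{+,-\}^{s-1}$, choose a product $\pi_\eps$ of $\theta_1,\dots,\theta_s$ in which $\theta_t$ is applied before $\theta_{t+1}$ if and only if $\eps_t=+$. By the claim, $\pi_\eps v_\beta\in\Sing(\Z/2)$.

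{\it We claim that the $\pi_\eps$ are linearly independent in $U^-/2$.} Given an orientation of the path with vertices $1,\dots,2s$, consider the lattice whose basis consists of the subsets of $[1,2s]$ that are closed under predecessors. Let $F_i$ adjoin $i$ if $i$ is absent and the result is again such a subset, and act by zero otherwise. Monomials with a repeated index act by zero, and nonadjacent $F_i$ commute. So this is a $U^-$-module.

For given $\eps$, we choose two orientations, with lattices $L$ and $L'$. In the first, $2t-1$ precedes $2t$; in the second, $2t$ precedes $2t-1$. In both, $2t$ precedes $2t+1$ if and only if $\eps_t=+$. On $L\otimes L'$, the element $\theta_t$ acts as $F_{2t}F_{2t-1}\otimes F_{2t-1}F_{2t}$. Therefore $\pi_{\eps'}(\emptyset\otimes\emptyset)$ equals $[1,2s]\otimes[1,2s]$ if $\eps'=\eps$, and vanishes otherwise.
\end{proof}

\begin{Remark}
Here $m_0=6s-2$, so for odd $s$ the condition of Carter and Payne holds at $p=2$. The introduction of the arXiv version of [LM 10] reports, from an unpublished thesis of Dixon that we have not seen, that this condition makes the $\Hom$-space between the Weyl modules one-dimensional. By (\ref{PropRank}), that assertion needs an additional hypothesis.
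\end{Remark}

\section{References}

\begin{footnotesize}
\begin{description}
\item[{[AB 88]}] {\sc Akin, K., Buchsbaum, D.A.}, {\it Characteristic-free representation theory of the general linear group II. Homological considerations}, Adv.\ Math.\ 72, p.\ 171--210, 1988.
\item[{[ABW 82]}] {\sc Akin, K., Buchsbaum, D.A., Weyman, J.}, {\it Schur functors and Schur complexes}, Adv.\ Math.\ 44, p.\ 207--278, 1982.
\item[{[AS 98]}] {\sc Arakawa, T., Suzuki, T.}, {\it Duality between $\mathfrak{sl}_n(\C)$ and the degenerate affine Hecke algebra}, J.\ Algebra 209, p.\ 288--304, 1998.
\item[{[BC 86]}] {\sc Boe, B.D., Collingwood, D.H.}, {\it Intertwining operators between holomorphically induced modules}, Pacific J.\ Math.\ 124, p.\ 73--84, 1986.
\item[{[BF 96]}] {\sc Buchsbaum, D.A., Flores de Chela, D.}, {\it Intertwining numbers; the three-rowed case}, J.\ Algebra 183, p.\ 605--635, 1996.
\item[{[CL 74]}] {\sc Carter, R.W., Lusztig, G.}, {\it On the modular representations of the general linear and symmetric groups}, Math.\ Z.\ 136, p.\ 193--242, 1974.
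\item[{[CP 80]}] {\sc Carter, R.W., Payne, M.T.J.}, {\it On homomorphisms between Weyl modules and Specht modules}, Math.\ Proc.\ Camb.\ Phil.\ Soc.\ 87, p.\ 419--425, 1980.
\item[{[Do 11]}] {\sc Dodge, C.J.}, {\it Large dimension homomorphism spaces between Specht modules for symmetric groups}, arXiv:1103.0246, 2011.
\item[{[Dr 90]}] {\sc Drinfeld, V.G.}, {\it On almost cocommutative Hopf algebras}, Leningrad Math.\ J.\ 1, p.\ 321--342, 1990.
\item[{[EM 10]}] {\sc Ellers, H., Murray, J.}, {\it Carter--Payne homomorphisms and branching rules for endomorphism rings of Specht modules}, J.\ Group Theory 13, 2010.
\item[{[FM 04]}] {\sc Fayers, M., Martin, S.}, {\it Homomorphisms between Specht modules}, Math.\ Z.\ 248, p.\ 395--421, 2004.
\item[{[FC 25]}] {\sc Forsberg Conde, M.}, {\it A generalization of Carter--Payne homomorphisms}, arXiv:2506.05800, 2025.
\item[{[Kl 05]}] {\sc Kleshchev, A.}, {\it Linear and Projective Representations of Symmetric Groups}, Cambridge Tracts in Math.\ 163, 2005.
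\item[{[Ku 06]}] {\sc Kulkarni, U.}, {\it On the Ext groups between Weyl modules for $\mathrm{GL}_n$}, J.\ Algebra 304, p.\ 510--542, 2006.
\item[{[K 00]}] {\sc K\"unzer, M.}, {\it A two-box-shift morphism between Specht modules}, arXiv preprint, March 2000.
\item[{[Lu 93]}] {\sc Lusztig, G.}, {\it Introduction to Quantum Groups}, Progr.\ Math.\ 110, 1993.
\item[{[Ly 11]}] {\sc Lyle, S.}, {\it Large dimensional homomorphism spaces between Weyl modules and Specht modules}, arXiv:1103.5874, 2011.
\item[{[LM 10]}] {\sc Lyle, S., Mathas, A.}, {\it Carter--Payne homomorphisms and Jantzen filtrations}, J.\ Algebraic Combin.\ 32, p.\ 417--457, 2010; arXiv:0912.2038.
\item[{[LM 14]}] {\sc Lyle, S., Mathas, A.}, {\it Cyclotomic Carter--Payne homomorphisms}, Represent.\ Theory 18, 2014; arXiv:1310.7474.
\item[{[M 99]}] {\sc Mathas, A.}, {\it Iwahori--Hecke Algebras and Schur Algebras of the Symmetric Group}, Univ.\ Lecture Ser.\ 15, AMS, 1999.
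\item[{[W 20]}] {\sc Witty, G.S.}, {\it Homomorphisms between Specht modules of KLR algebras}, thesis, University of East Anglia, 2020.
\end{description}
\end{footnotesize}

\end{document}
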